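\documentclass[oneside]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator*{\Res}{Res}
\newcommand{\Outn}{\Out(F_n)}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\E}{\mathbb E}
\newcommand{\bigO}{\mathcal O}
\newcommand{\Ch}{\widehat\chi}
\newcommand{\tch}{\widetilde\chi}
\newcommand{\tX}{\widetilde X}
\newcommand{\av}[1]{\langle #1\rangle}

\title{An exact formula for the Euler characteristic of $\Outn$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We express the rational Euler characteristic of $\Outn$ as a moment of an explicit negative function. We find asymptotic expansions, to all orders in $1/n$, for both the rational and the integral Euler characteristic. We also prove that the integral Euler characteristic is negative for all $n>100$, that is, in every rank beyond the existing computations.
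\end{abstract}

\maketitle

\section{Introduction}

A group $G$ which is virtually of finite type has two Euler characteristics. The \emph{integral} one, $\tch(G)$, is the alternating sum of its rational Betti numbers. The \emph{rational} one, $\chi(G)$, is the Euler characteristic of a torsion-free subgroup of finite index divided by the index \cite{Wall}. The second is often given by a closed formula. For the mapping class group of a once-punctured surface of genus $g$, Harer and Zagier \cite{HZ} found the value
\begin{equation}\label{eq:HZ}
\zeta(1-2g)=\frac{(-1)^{g+1}(2g-1)}{\pi}\int_0^\infty t^{2g-2}\log(1-e^{-2\pi t})\,dt .
\end{equation}
The integral displays both the sign and the size of this number.

Less is known for the group $\Outn$ of outer automorphisms of a free group. Settling a conjecture from \cite{SV}, Borinsky and Vogtmann \cite{BV1} proved that $\chi(\Outn)<0$ for all $n\ge2$ and that
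\begin{equation}\label{eq:BV}
\chi(\Outn)=-\frac{\Gamma(n-\frac32)}{\sqrt{2\pi}\log^2n}\left(1+\bigO\Big(\frac{\log\log n}{\log n}\Big)\right).
\end{equation}
They later showed that $\tch(\Outn)/\chi(\Outn)\to e^{-1/4}$ \cite{BV2}. Thus $\tch(\Outn)$ is negative from some unspecified rank on. Its value was computed for $n\le11$ by Morita, Sakasai and Suzuki \cite{MSS}, for $n\le15$ in \cite{BV2}, and for $n\le100$ by Borinsky and Vermaseren \cite{BVe}, who also studied its growth empirically.

Our first result is an analogue of eq.~\eqref{eq:HZ}. The role of $e^{-2\pi t}$ is played by
\[
\Phi(t)=\int_0^\infty\Big(\frac{et}{x}\Big)^xe^{2\pi ix}\,dx\bigg/\int_0^\infty\Big(\frac{et}{x}\Big)^x\,dx .
\]

\begin{thmx}\label{thm:A}
For all $n\ge2$,
\[
\chi(\Outn)=\frac1\pi\int_0^\infty t^{n-2}\arg\big(1-\Phi(t)\big)\,dt,
\]
and $-\frac\pi2<\arg(1-\Phi(t))<0$ for all $t>0$. Consequently every minor of the infinite matrix $\big(-\chi(\Out(F_{i+j}))\big)_{i,j\ge1}$ is strictly positive.
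\end{thmx}

The $1\times1$ minors give the negativity theorem of \cite{BV1}, and the $2\times2$ minors show that $|\chi(\Outn)|$ is strictly log-convex.

Next we replace the logarithmic error in eq.~\eqref{eq:BV} by an arbitrary power of $1/n$, and do the same for $\tch$. For a polynomial $q$ and an integer $R\ge1$ set
\[
I^R_n[q]=-\frac1{\pi\sqrt{2\pi}}\int_0^Rq(r)\Big(\frac re\Big)^r\sin(\pi r)\,\Gamma\big(n-\tfrac32-r\big)\,dr .
\]

\begin{thmx}\label{thm:B}
There are numbers $c_k\in\Q$ and polynomials $q_k\in\Q[r]$ such that for every $R\ge1$, as $n\to\infty$,
\begin{align*}
\chi(\Outn)&=\sum_{k=0}^{R-1}I^R_{n-k}[c_k]+\bigO\big(\Gamma(n-\tfrac32-R)\big),\\
\tch(\Outn)&=e^{-1/4}\sum_{k=0}^{R-1}I^R_{n-k}[q_k]+\bigO\big(\Gamma(n-\tfrac32-R)\big).
\end{align*}
They are given by eq.~\eqref{eq:cq} below. The first few are $c_0=q_0=1$, $c_1=\frac1{24}$, $c_2=\frac{25}{1152}$, $q_1=-\frac56$ and $q_2=\frac{r^2-r}4-\frac{67}{144}$.
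\end{thmx}

The term $k=0$ already contains all logarithmic corrections to eq.~\eqref{eq:BV}. We extract them in Corollary~\ref{cor:log}.

Finally, our estimates are explicit enough to carry the negativity theorem over to the actual Betti numbers.

\begin{thmx}\label{thm:C}
The integral Euler characteristic $\tch(\Outn)$ is strictly negative for all $n>100$.
\end{thmx}

Together with the computation in \cite{BVe}, this determines the sign in every rank. Some restriction on $n$ is needed, since $\tch(\Outn)>0$ for $2\le n\le8$. The proof uses computed values only for $n\le15$, and we give no independent argument for $16\le n\le100$.

We start from the generating functions of Kontsevich \cite{Kon} and of Borinsky and Vogtmann \cite{BV2}. In Section~\ref{sec:gf} we write both as formal integrals in a single variable. Section~\ref{sec:exact} proves Theorem~\ref{thm:A} by finding the Borel sum of the first one in closed form and taking its logarithm. The Lambert $W$-function enters here, as it does in \cite{BV1} through Volkmer's integral \cite{Volkmer}, and in the Borel summation of Stirling's series \cite{Sauzin}. Theorems~\ref{thm:B} and~\ref{thm:C} are proved in Sections~\ref{sec:asy} and~\ref{sec:sign}. Both rest on a bound for the contribution of graph automorphisms, which is proved in the appendix.

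\section{Generating functions}\label{sec:gf}

As in \cite{BV1} we shift the index, writing $\chi_n=\chi(\Out(F_{n+1}))$ and $\tch_n=\tch(\Out(F_{n+1}))$. Put
\[
X(z)=\sum_{n\ge0}\Ch_nz^n=\exp\Big(\sum_{n\ge1}\chi_nz^n\Big),\qquad
\tX(z)=\prod_{n\ge1}(1-z^n)^{-\tch_n},\qquad
\gamma_n=\frac{\Gamma(n-\frac12)}{\sqrt{2\pi}} .
\]
We write $[z^n]$ for coefficient extraction. We will often use that $\Gamma$ is log-convex, that sums, products and maxima of log-convex functions are log-convex, and that such a function attains its maximum on an interval at an endpoint.

\subsection{Formal Gaussian integrals}

Let $\delta_\ell$ be $1$ for even $\ell$ and $0$ for odd $\ell$. Let $y_1,y_2,\ldots$ be independent Gaussian variables, where $y_\ell$ has mean $\delta_\ell$ and variance $\ell$. Set $z=\epsilon^2$ and $x_\ell=\epsilon^\ell y_\ell$. Expectations of power series in $\epsilon$ are taken coefficientwise. For an entire function $\phi$ define
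\[
\av\phi=\sum_{n\ge0}\av\phi_nz^n=\E\left[\phi(1+x_1)\exp\frac{x_1^2/2-V(1+x_1)}{z}\right],
\qquad V(u)=u\log u-u+1 .
\]
By Laplace's method (see the appendix of \cite{BV1}),
\[
\sqrt{\frac t{2\pi}}\int_{1/2}^{3/2}\phi(u)e^{-tV(u)}\,du\sim\sum_{n\ge0}\av\phi_nt^{-n}\quad\text{as }t\to\infty .
\]
Let $u(p)=1+\sqrt2\,p+\cdots$ be the local solution of $V(u)=p^2$. Changing variables to $p$ and integrating termwise gives
\begin{equation}\label{eq:res}
\av\phi_n=\gamma_{n+1}\,[p^{2n}]\,\phi(u(p))u'(p)=\gamma_{n+1}\Res_{u=1}\frac{\phi(u)\,du}{p(u)^{2n+1}} .
\end{equation}

\subsection{Sums over graphs}

All the topology we need is contained in the following known formulas. Here $\mu$ is the M\"obius function and
\[
\mathbf V(x_1,x_2,\ldots)=x_1+\frac{x_1^2}2-\frac{x_2}2-(1+x_1)\sum_{m\ge1}\frac{\mu(m)}m\log(1+x_m).
\]

\begin{theorem}[Kontsevich; Borinsky--Vogtmann]\label{thm:input}
\[
X(z)=\av1\qquad\text{and}\qquad
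\tX(z)=\E\exp\Big(\sum_{d\ge1}\frac{\mathbf V(x_d,x_{2d},x_{3d},\ldots)}{d\,z^d}\Big).
\]
\end{theorem}

The first formula is from \cite{Kon}; see also \cite{BV1,BVq}. The second is the effective formula of \cite[Sections 2--3]{BV2}. There $\mathbf V$ counts trees with an automorphism, and a monomial $\prod y_\ell^{m_\ell}$ is replaced by the number of fixed-point free involutions commuting with a permutation that has $m_\ell$ cycles of length $\ell$. This number equals $\E\prod y_\ell^{m_\ell}$. Indeed, such an involution either pairs a cycle with another of the same length $\ell$, in one of $\ell$ ways, or acts on an even cycle by a half turn. The Gaussian notation goes back to Getzler and Kapranov \cite{GK}.

\subsection{Reduction to one variable}

Write $u=u_1=1+x_1$ and $u_d=1+x_d$. Sorting the exponent in Theorem~\ref{thm:input} by the index $\ell=dm$ turns it into
\begin{equation}\label{eq:split}
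\frac{x_1^2/2-V(u)}z+\frac{(u-1)y_2}2+\sum_{\ell\ge2}S_\ell,
\end{equation}
where
\begin{align*}
S_2&=\frac{x_2^2/2-V(1+x_2)}{2z^2}+\frac{u\,(\log(1+x_2)-x_2)}{2z},\\
S_\ell&=\frac{x_\ell^2/2-V(1+x_\ell)}{\ell z^\ell}-\frac{\delta_\ell y_\ell}\ell-\frac{\log(1+x_\ell)}\ell\sum_{d\mid\ell,\ d<\ell}\mu(\ell/d)\frac{u_d}{z^d}\qquad(\ell\ge3).
\end{align*}
Now regard $u$ as an independent variable. Each $S_\ell$ is a power series in $\epsilon$ divisible by $\epsilon^{\lceil\ell/3\rceil}$. Let $\E_u$ denote the expectation after $y_2$ is replaced by $y_2+u-1$, which has mean $u$. Define
\[
P_k(u)=\E_u\,[\epsilon^{2k}]\exp\Big(\sum_{\ell\ge2}S_\ell\Big)\in\Q[u],\qquad H_k(u)=e^{(u^2-1)/4}P_k(u).
\]

\begin{proposition}\label{prop:H}
$\tX(z)=\sum_{k\ge0}z^k\av{H_k}$.
\end{proposition}

\begin{proof}
Exponentiate \eqref{eq:split} and first average over $y_2,y_3,\ldots$. Completing the square gives $\E[P\,e^{(u-1)y_2/2}]=e^{(u^2-1)/4}\,\E_uP$ for any polynomial $P$ in these variables. Odd powers of $\epsilon$ drop out by the symmetry $(\epsilon,y_\ell)\mapsto(-\epsilon,(-1)^\ell y_\ell)$. The remaining average over $y_1$ is $\av{\,\cdot\,}$.
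\end{proof}

Up to order four, $\sum S_\ell=s_1\epsilon+s_2\epsilon^2+s_3\epsilon^3+s_4\epsilon^4+\cdots$ with
\begin{gather*}
s_1=\frac{uy_3}3,\qquad s_2=\frac{y_2^3}{12}-\frac{uy_2^2}4+\frac{y_2y_4}4+\frac{y_6}6,\qquad s_3=\frac{uy_5}5+\frac{y_3^3}{18}+\frac{y_3y_6}6+\frac{y_9}9,\\
s_4=\frac{u(y_2^3-y_3^2-y_6)}6-\frac{y_2^4}{24}-\frac{y_4^2}8+\frac{y_2y_6}6+\frac{y_4^3}{24}+\frac{y_4y_8}8+\frac{y_{12}}{12}.
\end{gather*}
Taking Gaussian moments gives $P_0=1$ and
\begin{equation}\label{eq:P12}
P_1=\frac16+\frac u4+\frac{u^2}6-\frac{u^3}6,\qquad
P_2=\frac{101}{144}+\frac{5u}{24}+\frac{89u^2}{288}+\frac{u^3}{72}+\frac{23u^4}{144}-\frac{u^5}{36}+\frac{u^6}{72}.
\end{equation}
As a check, these yield $\tX=1+z+2z^2+\cdots$, in agreement with $\tch_1=\tch_2=1$. For larger $k$ we use the following bound, whose proof is postponed to the appendix.

\begin{proposition}\label{prop:bound}
Let $f_k=\max(64,7k)^{k/2}$. For all $k\ge0$ and all complex $u$ with $|u|\le3$,
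\[
|H_k(u)|\le45\,e^{1.43|u|^2}f_k .
\]
\end{proposition}

Note that $f_k$ is log-convex and that $f_{k+1}\ge8f_k$.

\section{The exact formula}\label{sec:exact}

\subsection{A conformal map}

We first continue $u(p)$ analytically. Put $u=e^\tau$ and $U(\tau)=V(e^\tau)=1+e^\tau(\tau-1)$, so that $U'(\tau)=\tau e^\tau$. For $\pi<\theta<2\pi$ let
\[
W=-\theta\cot\theta+i\theta,\qquad v=We^{W+1}=\frac\theta{|\sin\theta|}\,e^{1-\theta\cot\theta}.
\]
On the curve $\mathcal C$ traced by $\tau=1+W$ we have $U=1+v$. Since $U'\neq0$ there, $v$ is strictly monotone in $\theta$, and it runs from $0$ to $\infty$. So $W$ is a function of $v$; it is a non-real branch of the Lambert function, evaluated at $v/e$ \cite{Corless}. Set
\begin{equation}\label{eq:h}
h(v)=\frac\theta{\pi|W|^2},\qquad\text{so that}\qquad|W|^{-2}<h(v)<\pi^{-2}.
\end{equation}

\begin{lemma}\label{lem:conf}
The function $u(p)$ extends holomorphically to $\C\setminus(-\infty,-1]$, where it is $\bigO(1+|p|^2)$, and continuously to the closed upper half-plane. The boundary values parametrize $e^\tau$ for $\tau\in\R$ when $p>-1$, and for $\tau\in\mathcal C$ when $p<-1$. Moreover $u(-1)=0$ and
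\[
\Im u(-\sqrt{1+v}+i0)=-\pi v\,h(v)\quad\text{for }v>0 .
\]
\end{lemma}

\begin{proof}
Let $\Omega$ be the region between $\R$ and $\mathcal C$. For $\tau=\xi+i\theta$ with $0<\theta<2\pi$,
\[
\Im U=e^\xi\big((\xi-1)\sin\theta+\theta\cos\theta\big)
\]
vanishes only if $\xi=1-\theta\cot\theta$. Inside $\Omega$ this forces $\theta<\pi$ and $\xi>0$, and then $U=1-e^\xi\theta/\sin\theta<0$. Hence $U$ maps $\Omega$ into $\C\setminus[0,\infty)$.

This map is proper, because $U(\partial\Omega)\subset[0,\infty)$, while $U\to1$ as $\xi\to-\infty$ and $U\to\infty$ as $\xi\to+\infty$. It has no critical points, so it is a covering of a simply connected domain, hence biholomorphic. Therefore the branch $p=\sqrt U$ with $p\sim\tau/\sqrt2$ near $0$ maps $\Omega$ onto the upper half-plane.

On the boundary, $p$ maps $\R$ bijectively to $(-1,\infty)$, tends to $-1$ as $\xi\to-\infty$, and so maps $\mathcal C$ bijectively to $(-\infty,-1)$. This gives the continuous extension of $u=e^\tau$, and Schwarz reflection gives the holomorphic one. The growth bound follows from $|u|\,|\tau-1|=|p^2-1|$, since $|u|\le e^2$ if $|\tau-1|\le1$. Finally $u=v/W$ on $\mathcal C$.
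\end{proof}

\subsection{The Borel sum}

For $0<\arg t<2\pi$ the line $\R/\sqrt t$ avoids the cut, so we can define a holomorphic function on $\C\setminus[0,\infty)$ by
\[
G(t)=\sqrt{\frac{2t}\pi}\int_\R s\,e^{-s^2}u\big(s/\sqrt t\big)\,ds .
\]

\begin{proposition}\label{prop:G}
We have $G(\bar t)=\overline{G(t)}$, $G(t)=\bigO(|t|^{-1/2})$ as $t\to0$, and $G(t)\sim\sum\Ch_nt^{-n}$ as $|t|\to\infty$, uniformly in $\arg t$. For $t>0$ the boundary values from above are continuous and satisfy
\begin{align}
G(t+i0)&=\frac{e^{-t}}{\sqrt{2\pi t}}\int_0^\infty\Big(\frac{et}x\Big)^x\big(1-e^{-2\pi ix}\big)\,dx,\label{eq:Gplus}\\
\Im G(t+i0)&=\frac{\pi\,t^{3/2}}{\sqrt{2\pi}}\int_0^\infty e^{-t(1+v)}v\,h(v)\,dv>0.\label{eq:ImG}
\end{align}
\end{proposition}

\begin{proof}
The symmetry follows by substituting $s\mapsto-s$, and the bound at $0$ follows from the growth of $u$. The same growth bound shows that for $N\ge2$ the Taylor remainder of order $N$ of $u$ is $\bigO(|p|^N)$ on the whole slit plane. We may therefore integrate termwise. The coefficient of $t^{-n}$ is $\sqrt{2/\pi}\,\Gamma(n+\frac32)[p^{2n+1}]u(p)$, which equals $\av1_n=\Ch_n$ by eq.~\eqref{eq:res}.

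Letting $\arg t\to0$ gives
\[
G(t+i0)=\sqrt{\frac t{2\pi}}\int_\R2tp\,e^{-tp^2}u(p+i0)\,dp .
\]
Taking imaginary parts and using Lemma~\ref{lem:conf} proves eq.~\eqref{eq:ImG}. Integrating by parts instead, we get
\[
G(t+i0)=\sqrt{\frac t{2\pi}}\Big(\int_\R-\int_{\mathcal C}\Big)e^{\tau-tU(\tau)}\,d\tau,
\]
with both paths oriented from left to right. The integrand is entire. It tends to $0$ on the vertical segments joining $\mathcal C$ to $\R+2\pi i$ as their real part tends to $\pm\infty$. So we can replace $\mathcal C$ by that line. Now $U(\tau+2\pi i)=U(\tau)+2\pi ie^\tau$, and the substitution $x=te^\tau$ gives eq.~\eqref{eq:Gplus}.
\end{proof}

\subsection{Taking the logarithm}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By eq.~\eqref{eq:Gplus}, $G(t+i0)$ is a positive multiple of $1-\overline{\Phi(t)}$. Clearly $|\Phi(t)|<1$. Together with eq.~\eqref{eq:ImG} this gives
\[
\vartheta(t):=\arg G(t+i0)=-\arg(1-\Phi(t))\in(0,\tfrac\pi2).
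\]
Both $\Im G(t+i0)$ and $\vartheta(t)$ decay exponentially, by eq.~\eqref{eq:ImG} and because $G\to1$.

By Proposition~\ref{prop:G}, Cauchy's formula on a keyhole contour yields
\begin{equation}\label{eq:stieltjes}
G(t)=1+\frac1\pi\int_0^\infty\frac{\Im G(s+i0)}{s-t}\,ds .
\end{equation}
Hence $\Im G>0$ on the upper half-plane and $G>1$ on the negative axis. So $\arg G$ is a bounded harmonic function on the upper half-plane, with boundary values $\vartheta$ on $(0,\infty)$ and $0$ on $(-\infty,0)$. It is the Poisson integral of these values, which means that the two sides of
\[
\log G(t)=\frac1\pi\int_0^\infty\frac{\vartheta(s)}{s-t}\,ds
\]
have the same imaginary part. Both are holomorphic and vanish as $t\to-\infty$, so they are equal.

As $t\to-\infty$ the left side has the asymptotic expansion $\sum\chi_nt^{-n}$. Expanding the right side in a geometric series and comparing coefficients gives $\chi_n=-\frac1\pi\int_0^\infty s^{n-1}\vartheta(s)\,ds$. This is the stated formula.

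By the integral form of the Cauchy--Binet identity, the minor with rows $i_1<\dots<i_k$ and columns $j_1<\dots<j_k$ equals
\[
\pi^{-k}\int_{0<t_1<\dots<t_k}\det\big(t_a^{\,i_b-1}\big)\det\big(t_a^{\,j_b-1}\big)\prod_a\vartheta(t_a)\,dt_a .
\]
It is positive because generalized Vandermonde determinants are positive.
\end{proof}

We will also need explicit bounds on $\Ch_n$.

\begin{lemma}\label{lem:lower}
We have $0<-\Ch_n<\gamma_n/\pi^2$ for $n\ge1$, and $-\Ch_n>\gamma_n/(5\log^2n)$ for $n\ge100$.
\end{lemma}

\begin{proof}
Expanding eq.~\eqref{eq:stieltjes} as $t\to-\infty$ and inserting eq.~\eqref{eq:ImG} gives
\[
-\frac{\Ch_n}{\gamma_n}=\int_0^\infty h(v)\,\frac{(n^2-\frac14)\,v}{(1+v)^{n+3/2}}\,dv ,
\]
a variant of Volkmer's integral \cite{Volkmer}. The weight multiplying $h$ is a probability density, so the first claim follows from eq.~\eqref{eq:h}.

Let $n\ge100$. Suppose that $v\le1$ and that $\omega=|W|=\theta/|\sin\theta|$ exceeds $2\log n>9.2$. From $v\le1$ we get $\theta<\frac{3\pi}2$. Then $|\sin\theta|<0.513$, so $\theta<3.7$. This in turn gives $|\sin\theta|<0.403$ and $|\cos\theta|>0.915$. Therefore
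\[
v=\omega e^{1-\omega|\cos\theta|}<e^{-\omega/2}\cdot\omega e^{1-0.415\omega}<0.55/n .
\]
It follows that $h(v)>1/(4\log^2n)$ on $[0.55/n,1]$. The complement of this interval has probability at most $0.55^2/2+n2^{1-n}<0.2$.
\end{proof}

\section{Asymptotic expansions to all orders}\label{sec:asy}

\subsection{A contour estimate}

Let $\phi$ be entire and real on $\R$, and write $\|\phi\|_a=\max_{|u|\le a}|\phi(u)|$. Put $V_+(s)=V(-s+i0)=1+s(1-\log s-i\pi)$.

\begin{lemma}\label{lem:contour}
For all $n\ge0$,
\begin{gather}
\left|\av\phi_n+\frac{\gamma_{n+1}}\pi\int_0^{1/10}\phi(-s)\,\Im\big(V_+(s)^{-n-\frac12}\big)\,ds\right|\le3.5\,\gamma_{n+1}1.29^{-n}\|\phi\|_3,\label{eq:key}\\
|\av\phi_n|\le\tfrac12\,\gamma_{n+1}\,9.25^{\,n+\frac12}\|\phi\|_{3/2}.\label{eq:small}
\end{gather}
If $|\phi(-s)|\le Ms^j$ for $0\le s\le\frac1{10}$, with an integer $0\le j<n$, then
\begin{equation}\label{eq:near}
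|\av\phi_n|\le\frac{j!\,M}{3.3^{\,j+1}\pi}\,\gamma_{n-j}+3.5\,\gamma_{n+1}1.29^{-n}\|\phi\|_3 .
\end{equation}
\end{lemma}

\begin{proof}
Taylor's formula gives
\[
V(u)=(u-1)^2\int_0^1\frac{(1-s)\,ds}{1+s(u-1)} .
\]
The integral is positive for $u>0$ and non-real for non-real $u$. So $p(u)=\sqrt{V(u)}$ is holomorphic on $\C\setminus(-\infty,0]$, vanishes only at $1$, and tends to $-1$ as $u\to0$. Taking the real part of the integral shows that $|V|\ge V(\frac32)>1/9.25$ on the circle $|u-1|=\frac12$. Computing the residue in eq.~\eqref{eq:res} on this circle proves \eqref{eq:small}.

For \eqref{eq:key} use the boundary of $\{|u|<3\}\setminus(-3,0]$. The two sides of $[-\frac1{10},0]$ give the displayed integral. On the rest of the contour $|V|>1.29$. Indeed, $\Re V_+>1.33$ on $[\frac1{10},1]$, $|\Im V_+|\ge\pi$ on $[1,3]$, and with $a=\log3-1$,
\[
|V(3e^{i\theta})|^2=1+9(a^2+\theta^2)+6(a\cos\theta-\theta\sin\theta)\ge(1+3a)^2>1.29^2 .
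\]
This part has length less than $2\pi(3+3/\pi)$, and $(3+3/\pi)/\sqrt{1.29}<3.5$.

Finally $\Re V_+(s)\ge1+3.3s$ for $s\le\frac1{10}$. So \eqref{eq:near} follows from \eqref{eq:key} and the beta integral.
\end{proof}

\begin{lemma}\label{lem:mono}
For fixed $j\ge0$ and $R\ge1$, we have $\av{u^j}_n=I^R_{n+1-j}[(-r)^j]+\bigO(\gamma_{n-j-R})$.
\end{lemma}

\begin{proof}
Insert $\Gamma(n+\frac12)V_+^{-n-\frac12}=\int_0^\infty t^{n-\frac12}e^{-tV_+}dt$ into \eqref{eq:key} and substitute $r=ts$. Up to an exponentially smaller error, $\av{u^j}_n$ equals
\[
-\frac1{\pi\sqrt{2\pi}}\int_0^\infty t^{n-j-\frac32}e^{-t}\int_0^{t/10}(-r)^j\Big(\frac r{et}\Big)^r\sin(\pi r)\,dr\,dt .
\]
Replacing the upper limit $t/10$ by $R$ changes the inner integral by $\bigO(t^{-R})$, uniformly in $t>0$. This is clear for $t\le10R$. For $t>10R$ and $R\le r\le t/10$, the logarithmic derivative of $(r/et)^r$ is $\log(r/t)<-2$, so $(r/et)^r\le(R/et)^Re^{-2(r-R)}$. After this replacement, integrate over $t$ first.
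\end{proof}

\subsection{Connected graphs}

To pass to logarithms we use a standard principle due to Wright \cite{Wright} and Bender \cite{Bender}, in the following form.

\begin{lemma}\label{lem:log}
Let $C(z)=1+\sum_{n\ge1}C_nz^n$ with $C_n=\bigO(\gamma_n)$, and let $1/C=\sum D_kz^k$. For every $R\ge1$,
\[
[z^n]\log C=\sum_{k<R}D_kC_{n-k}+\bigO(\gamma_{n-R}).
\]
\end{lemma}

\begin{proof}
Let $D=\sum_{k<R}D_kz^k$ and $DC=1+Q$. Then $z^R$ divides $Q$, and $[z^n]Q=\bigO(\gamma_n)$ is the displayed sum. The coefficients of $\log D$ grow at most exponentially.

Log-convexity gives $\sum_{i=R}^{m-R}\gamma_i\gamma_{m-i}=\bigO(\gamma_{m-R})$. By induction there is a constant $c>1$ with $|[z^n]Q^s|\le c^s\gamma_{n-(s-1)R}$ for all $1\le s\le n/R$. This bound is log-convex in $s$. Its sum over $s\ge2$ is therefore $\bigO(\gamma_{n-R}+n\gamma_{n-2R}+nc^n)=\bigO(\gamma_{n-R})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
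Define $c_k$ and $q_k$ by
\begin{equation}\label{eq:cq}
\sum_{k\ge0}c_kz^k=\frac1{X(z)},\qquad
\sum_{k\ge0}q_k(r)z^k=\frac{e^{r^2z^2/4}}{\tX(z)}\sum_{k\ge0}P_k(-rz)z^k .
\end{equation}
The listed values follow from eq.~\eqref{eq:P12} and $X=1-\frac z{24}-\frac{23z^2}{1152}-\cdots$. The expansion of $\chi$ follows from Lemma~\ref{lem:mono} with $j=0$ and Lemma~\ref{lem:log}.

For $\tch$, start from $[z^n]\tX=\sum_k\av{H_k}_{n-k}$. By Proposition~\ref{prop:bound} and Lemma~\ref{lem:contour}, the $k$-th term is $\bigO(f_k\gamma_{n-k})$ uniformly for $k<n$, and the last term is $\bigO(f_n)$. By log-convexity the terms with $k\ge R$ contribute
\[
\bigO(\gamma_{n-R}+n\gamma_{n-R-1}+nf_n)=\bigO(\gamma_{n-R}).
\]
For $k<R$ replace $H_k$ by its Taylor polynomial at $u=0$ of degree $R-k-1$. By \eqref{eq:near} the error is again $\bigO(\gamma_{n-R})$. Lemma~\ref{lem:mono} now gives
\[
[z^n]\tX=\sum_{m<R}I^R_{n+1-m}\Big[[z^m]\sum_kH_k(-rz)z^k\Big]+\bigO(\gamma_{n-R}).
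\]
In particular $[z^n]\tX=\bigO(\gamma_n)$. By Lemma~\ref{lem:log}, $[z^n]\log\tX$ has the expansion claimed for $\tch_n$. Finally, M\"obius inversion gives $\tch_n=\sum_{d\mid n}\frac{\mu(d)}d[z^{n/d}]\log\tX$, and the terms with $d>1$ contribute only $\bigO(n\gamma_{n/2})$.
\end{proof}

\subsection{The first corrections}

Let $\gamma_{\mathrm E}$ denote Euler's constant.

\begin{corollary}\label{cor:log}
Let $\lambda>1$ be the solution of $e^\lambda=en\lambda$. As $n\to\infty$ there is an asymptotic expansion
\[
\chi(\Outn)\sim-\frac{\Gamma(n-\frac32)}{\sqrt{2\pi}}\sum_{j\ge1}\frac{d_j}{\lambda^{j+1}},\qquad
d_j=\frac1{\pi\,j!}\,\Im\int_0^\infty e^{-s}s^j(\log s+i\pi)^j\,ds,
\]
with $d_1=1$ and $d_2=3-2\gamma_{\mathrm E}$. Moreover,
\[
\frac{\tch(\Outn)}{\chi(\Outn)}=e^{-1/4}\Big(1-\frac7{8n}+\bigO(n^{-2})\Big).
\]
\end{corollary}

\begin{proof}
Use Theorem~\ref{thm:B} with $R=1$ and $\Gamma(n-\frac32-r)=\Gamma(n-\frac32)n^{-r}(1+\bigO(1/n))$. Substituting $r=s/\lambda$ gives
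\[
\int_0^1\Big(\frac r{en}\Big)^r\sin(\pi r)\,dr=\frac1\lambda\,\Im\int_0^\lambda e^{-s}e^{s(\log s+i\pi)/\lambda}\,ds .
\]
The last exponent has real part at most $s/2$, so Taylor's formula with remainder gives the first statement.

For any polynomial $q$, the bound $|\sin\pi r|\le\pi r$ gives $I_n^R[q]=\bigO(\Gamma(n-\frac32)/\log^2n)$. Also $I^R_n[1]=I^R_{n-1}[n-\frac52-r]$. Hence $I^3_{n-1}[1]=\chi(\Outn)(n^{-1}+\bigO(n^{-2}))$. The second statement follows from Theorem~\ref{thm:B} with $R=3$, since $q_1-c_1=-\frac78$.
\end{proof}

Since $\lambda=\log n+\log\log n+1+o(1)$, the last factor in eq.~\eqref{eq:BV} equals
\[
1-\frac{2\log\log n+2\gamma_{\mathrm E}-1+o(1)}{\log n}.
\]
So the error term there is sharp.

\section{The sign of the integral Euler characteristic}\label{sec:sign}

In this section $n\ge100$. The numerical bounds involving $n$ are evaluated at $n=100$. They persist for larger $n$ by monotonicity, as one sees from quotients of consecutive terms.

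\subsection{Removing the small ranks}

By \cite{MSS} the numbers $\tch_1,\ldots,\tch_{10}$ are
\[
1,\ 1,\ 2,\ 1,\ 2,\ 1,\ 1,\ -21,\ -124,\ -1202,
\]
and the table in \cite[Appendix A]{BV2} shows that $|\tch_m|<2\cdot10^7$ for $11\le m\le14$. Let
\[
A(z)=\sum_kA_kz^k=\prod_{m\le14}(1-z^m)^{\tch_m}=1-z-z^2+\cdots .
\]
Then $\sum|A_k|8^{-k}\le\prod_{m\le14}(1-8^{-m})^{-|\tch_m|}<1.17$. Put $K_k=\sum_iA_iH_{k-i}$. Since $f_{k-i}\le8^{-i}f_k$, Proposition~\ref{prop:bound} gives
\begin{equation}\label{eq:K}
|K_k(u)|\le53\,e^{1.43|u|^2}f_k\quad\text{for }|u|\le3 .
\end{equation}
By Proposition~\ref{prop:H},
\[
\prod_{m\ge15}(1-z^m)^{-\tch_m}=1+\sum_{m\ge15}Q_mz^m,\qquad Q_m=\sum_{j=0}^m\av{K_{m-j}}_j\in\mathbb Z .
\]
From \eqref{eq:near} and \eqref{eq:K} we get, for $j\ge1$,
\begin{equation}\label{eq:w}
|\av{K_k}_j|\le w_jf_k,\qquad w_j=5.2\,\gamma_j+7.3\cdot10^7\,\gamma_{j+1}1.29^{-j}.
\end{equation}
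The function $w_j$ is log-convex. It satisfies $w_j\le8\gamma_j$ for $j\ge85$ and $w_j\le5.5\gamma_j$ for $j\ge94$.

\begin{lemma}\label{lem:terms}
If $m\ge15$, $5\le J\le m$ and $0\le j\le J$, then
\[
|\av{K_{m-j}}_j|\le\max(1800f_m,\ w_Jf_{m-J}).
\]
In particular $|Q_m|\le(m+1)b_m$, where $b_m=\max(1800f_m,w_m)$.
\end{lemma}

\begin{proof}
Since $f_{11}/f_{10}>14$, we have $f_{m-j}\le14^{-j}f_m$ for $j\le5$. For $j\le4$, \eqref{eq:small} and \eqref{eq:K} bound the term by $803\,\Gamma(j+\frac12)(9.25/14)^jf_m<1800f_m$. For $5\le j\le J$ use \eqref{eq:w}, the log-convexity of $w_jf_{m-j}$ in $j$, and $w_5<1800\cdot14^5$.
\end{proof}

\subsection{Two explicit estimates}

\begin{lemma}\label{lem:main}
$|Q_n-e^{-1/4}\Ch_n|\le0.42\,\gamma_{n-1}$.
\end{lemma}

\begin{proof}
The difference equals $\av{K_0-e^{-1/4}}_n+\sum_{k\ge1}\av{K_k}_{n-k}$. We have
\[
K_0=H_0,\qquad K_1=H_0(P_1-1),\qquad K_2=H_0(P_2-P_1-1).
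\]
By eq.~\eqref{eq:P12}, on $[-\frac1{10},0]$ we have $|K_0-e^{-1/4}|\le u^2$ and $|K_1|,|K_2|\le0.7$. On $|u|\le3$ these three functions are bounded by $400$. So by \eqref{eq:near} the terms with $k\le2$ contribute at most
\[
\frac{2\gamma_{n-2}}{3.3^3\pi}+\frac{0.7(\gamma_{n-1}+\gamma_{n-2})}{3.3\pi}+4200\,\gamma_{n+1}1.29^{2-n}<0.07\,\gamma_{n-1}.
\]
By \eqref{eq:w} the terms with $3\le k\le5$ contribute at most $5.5\sum_{k=3}^58^k\gamma_{n-k}<0.33\,\gamma_{n-1}$. By Lemma~\ref{lem:terms} with $J=n-6$, the others contribute at most
\[
n\max(1800f_n,\ 5.5\cdot8^6\gamma_{n-6})<0.02\,\gamma_{n-1}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:conn}
$|\tch_n-Q_n|\le0.15\,\gamma_{n-1}$.
\end{lemma}

\begin{proof}
Take the free Lie superalgebra with $|Q_m|$ generators of degree $m$ for each $m\ge15$, even if $Q_m<0$ and odd otherwise. Its enveloping algebra is a tensor algebra, with signed Hilbert series $(1+\sum Q_mz^m)^{-1}$. By the Poincar\'e--Birkhoff--Witt theorem, the degree $n$ part of the Lie superalgebra has superdimension $-\tch_n$. The generators contribute $-Q_n$, and the brackets embed in the tensors of length at least two. Hence
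\[
|\tch_n-Q_n|\le\sum_{s\ge2}\ \sum_{m_1+\dots+m_s=n}|Q_{m_1}\cdots Q_{m_s}|,
\]
where all $m_i\ge15$. At most one $m_i$ exceeds $n/2$. With $\rho=3/n$, the right side is therefore at most $Y\sum_{s\ge2}sx^{s-1}$, where
\[
x=\sum_{15\le m\le n/2}(m+1)b_m\rho^m,\qquad Y=\sum_{15\le m\le n-15}(m+1)b_m\rho^{m-n}.
\]
Since $b_m\rho^m$ is log-convex in the real variable $m$, it suffices to bound it at the endpoints.

We have $b_{15}<2.6\cdot10^{18}$. For $m\ge50$, the inequality $\gamma_{m+1}\le(m/e)^m$ gives $b_m\le8\cdot10^7(m/e)^m$. So $b_{15}\rho^{15}$ and $b_{n/2}\rho^{n/2}$ are both at most $4\cdot10^{-5}(100/n)^{15}$, and
\[
x\le\frac{n^2}7\cdot4\cdot10^{-5}\Big(\frac{100}n\Big)^{15}<0.058\Big(\frac{100}n\Big)^{13}.
\]
Next, $\rho^{-n}\le\gamma_{n-1}$, so $b_{15}\rho^{15-n}\le4\cdot10^{-5}\gamma_{n-1}$. Since $b_m\le8\gamma_m$ for $m\ge85$,
\[
b_{n-15}\rho^{-15}\le8\gamma_{n-1}\,\frac n3\prod_{i=2}^{15}\frac{n/3}{n-i-\frac12}\le2.2\cdot10^{-4}\,\frac n{100}\,\gamma_{n-1}.
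\]
The factors $m+1$ in $Y$ add up to less than $n^2/2$, so $Y\le1.1(n/100)^3\gamma_{n-1}$. Finally $\sum_{s\ge2}sx^{s-1}\le2.2x$, and $2.2\cdot0.058\cdot1.1<0.15$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Lemmas~\ref{lem:lower}, \ref{lem:main} and~\ref{lem:conn} show that for all $n\ge100$,
\[
\frac{\tch(\Out(F_{n+1}))}{\gamma_{n-1}}\le-e^{-1/4}\,\frac{n-\frac32}{5\log^2n}+0.57\le-0.72+0.57<0.\qedhere
\]
\end{proof}

\appendix

\section{Proof of the bound on $H_k$}

We prove Proposition~\ref{prop:bound} by applying Cauchy's estimate on a circle whose radius depends on the Gaussian variables. The case $k=0$ is clear. Fix $k\ge1$ and $r=|u|\le3$. Only the $S_\ell$ with $\ell\le6k$ affect $P_k$, so we discard the others. Here $y_2=u+g$, where $g$ is a centered real Gaussian of variance $2$. Put $t_\ell=|y_\ell|/\sqrt\ell$.

\subsection*{The radius}
Let $\eta_0=f_k^{-1/(2k)}$, so that $\eta_0^2\le\frac18$ and $k\eta_0^4\le\frac17$. Let $\eta\le\eta_0$ be maximal with $\eta^\ell|y_\ell|\le2^{1-\ell}$ for $2\le\ell\le6k$. Using $\log\max(1,s)\le s^2/(2e)$ we find
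\begin{equation}\label{eq:radius}
\eta^{-2k}\le f_k\prod_\ell\max\big(1,2^{\ell-1}\eta_0^\ell|y_\ell|\big)^{2k/\ell}
\le f_k\exp\Big(\sum_\ell\frac8{7e}\,2^{2-\ell}\,\frac{t_\ell^2}2\Big).
\end{equation}

\subsection*{The exponent}
For $|\epsilon|\le\eta$ we have $|x_\ell|\le2^{1-\ell}$, and the $S_\ell$ are holomorphic in $\epsilon$. For $|x|\le\frac12$, the Taylor series give
\[
|x^2/2-V(1+x)|\le0.228|x|^3,\qquad|\log(1+x)-x|\le0.78|x|^2 .
\]
For $|x|\le\frac14$ we also have $|\log(1+x)|\le1.2|x|$.

So the first summand of $S_\ell$ is at most $0.228\cdot2^{2-\ell}t_\ell^2/2$ in absolute value. The rest of $S_2$ is at most $0.195\,r|y_2|$, which we write as $B_2t_2$. For $\ell\ge3$ combine $-\delta_\ell y_\ell/\ell$ with the term $d=\ell/2$. The rest of $S_\ell$ is then at most
\[
\frac{t_\ell}{\sqrt\ell}\Big(\delta_\ell\big(2.4\cdot2^{-\ell/2}+1.56\cdot2^{-\ell}\big)+1.2\sum_{d\mid\ell,\ d\le\ell/3}|\mu(\ell/d)|\,|u_d|\,8^{d-\ell/2}\Big).
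\]
Since $|u_1|\le3$ and $|u_d|\le\frac32$ for $d\ge2$, we have $\sum_{d\le D}|u_d|8^d\le2\cdot8^D$ for $D\ge2$. Hence the last display is at most $B_\ell t_\ell$ with
\[
B_3=0.245\,r,\qquad B_4=0.35,\qquad B_5=0.072,\qquad B_\ell=\frac5{\sqrt6}\,2^{-\ell/2}\quad(\ell\ge6).
\]
Put $\alpha_\ell=0.65\cdot2^{2-\ell}$, and note that $\frac8{7e}+0.228<0.65$. Cauchy's estimate, \eqref{eq:radius} and independence give
\[
|P_k(u)|\le f_k\prod_{\ell\ge2}M_\ell,\qquad M_\ell=\E\exp\big(\alpha_\ell t_\ell^2/2+B_\ell t_\ell\big).
\]

\subsection*{The Gaussian integrals}
For $\ell=2,3$ we use $|y_2|\le r+|g|$ and the inequality $\E\,\psi(|g|)\le2\,\E\,\psi(g)$, which holds for any $\psi\ge0$ and any symmetric variable $g$. Completing the square gives
\begin{align*}
M_2&\le\frac2{\sqrt{0.35}}\exp\Big(\frac{0.695^2r^2}{0.35}-\frac{r^2}4\Big)\le3.381\,e^{1.131r^2},\\
M_3&\le\frac2{\sqrt{0.675}}\exp\Big(\frac{0.245^2r^2}{1.35}\Big)\le2.435\,e^{0.045r^2}.
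\end{align*}
For $\ell\ge4$ we use $t_\ell\le(1+t_\ell^2)/2$. With $\beta_\ell=\alpha_\ell+B_\ell$,
\[
M_\ell\le\frac{e^{B_\ell/2}}{\sqrt{1-\beta_\ell}}\exp\frac{\delta_\ell\beta_\ell}{2\ell(1-\beta_\ell)} .
\]
This gives $M_4\le1.95$. For $\ell\ge5$ we have $\beta_\ell\le0.3$, so $\log M_\ell\le B_\ell/2+0.72\beta_\ell$. Since $\sum_{\ell\ge5}B_\ell<0.95$ and $\sum_{\ell\ge5}\alpha_\ell=0.1625$, we obtain $\prod_{\ell\ge4}M_\ell\le1.95\,e^{1.276}<7$. Altogether,
\[
|H_k(u)|\le e^{(r^2-1)/4}\cdot3.381\cdot2.435\cdot7\,e^{1.176r^2}f_k\le45\,e^{1.43r^2}f_k .
\]
This proves Proposition~\ref{prop:bound}. \qed

\end{document}
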